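\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hh}{\mathcal H}
\newcommand{\cc}{\mathcal C}
\newcommand{\ptrop}{\mathcal T\mathcal H_{\eta,f}}
\newcommand{\cptrop}{\mathcal T\bar{\mathcal H}_{\eta,f}}

\begin{document}

\title{Phase tropical hypersurfaces and smallest discs}
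\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kerr and Zharkov \cite{KZ} that a non-degenerate hypersurface in $(\C^*)^n$ is homeomorphic to its phase tropical hypersurface. The proof produces an ambient isotopy.
\end{abstract}
\maketitle

\section{Introduction}
Let $H_f\subset(\C^*)^n$ be the zero set of a non-degenerate Laurent polynomial
$$f=\sum_{a\in A}c_az^a$$
with Newton polytope $Q$, and let $\eta:A\to\R$ induce a triangulation of $Q$. Placing over each face of the tropical hypersurface of $\eta$ the coamoeba of the corresponding truncation of $f$ gives the phase tropical hypersurface $\ptrop\subset(\C^*)^n$. Viro \cite{Viro} conjectured that $H_f$ and $\ptrop$ are homeomorphic. Kerr and Zharkov \cite[Theorem 21]{KZ} proved this, together with the same statement for the closures in $Q\times\TT^n$. We give a new proof of their theorem, in which the homeomorphism is the end of an isotopy of $Q\times\TT^n$ (cf.\ Theorem~\ref{thm:main}).

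The idea is to regard the monomials of $f$, suitably rescaled, as a configuration of points in the plane. The complex hypersurface is the locus where their centroid is at the origin. The phase tropical hypersurface is the locus where the smallest disc containing them is centered at the origin. Section~\ref{sec:discs} contains the two facts about this disc that we need. In Section~\ref{sec:H} we interpolate linearly between the two equations and follow the zero set by a flow. The center of the disc is not a smooth function, so we treat it as an extra variable and use smooth vector fields which preserve its graph. Apart from basic facts on differential equations, we quote only textbook properties of projective toric varieties.

The proof in \cite{KZ} builds isomorphic regular CW structures on the complex and phase tropical pairs-of-pants, using the $h$-cobordism theorem for one and collapsibility for the other. It then passes to finite covers and glues them by a non-unimodular version of Mikhalkin's decomposition \cite{PP}. None of these steps is needed here. Kim and Nisse \cite{KN} treated unimodular triangulations, also by way of \cite{PP}. Caputo \cite{Caputo} gave an isotopy for the line in $(\C^*)^2$. Zharkov \cite{Zh}, building on \cite{KZ} and on his work with Ruddat \cite{RZ}, obtained an ambient isotopy for the pair-of-pants in every dimension by unknotting ball pairs, and remarked that it can be extended to general hypersurfaces. His isotopy is in the PL category and respects the cell structures, which we do not claim for ours. Several of our auxiliary lemmas are standard and are credited where they appear. We have not seen the smallest disc used for this problem before.

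\section{Pair-of-pants and the smallest disc}\label{sec:discs}

\subsection{Notations}
Let $A$ be a finite set with $k$ elements. We view $w=(w_a)\in\C^A$ as a configuration of $k$ points in the plane, and write
$$\|w\|=\max_{a\in A}|w_a|,\qquad g(w)=\frac1k\sum_{a\in A}w_a$$
for its norm and its {\bf centroid}. For $t\in\C$ the {\bf contact set} $I(w,t)\subseteq A$ consists of those $a$ for which $|w_a-t|$ is largest. Note that $I(w',t')\subseteq I(w,t)$ for all $(w',t')$ near $(w,t)$.

\subsection{The smallest disc}
The following lemma is classical (cf., e.g., \cite{Jung}).

\begin{lemma}\label{lemma:disc}
The function $t\mapsto\max_a|w_a-t|$ has a unique minimum point $m(w)$, which depends continuously on $w$. It is characterized by
\begin{equation}\label{eq:center}
t=m(w)\quad\Longleftrightarrow\quad 0\in\Conv\{w_b-t\ :\ b\in I(w,t)\}.
\end{equation}
\end{lemma}

\begin{proof}
A minimum point $t$ exists. It satisfies the right side of \eqref{eq:center}, for otherwise a line separates $t$ from the points $w_b$, $b\in I(w,t)$, and a small step towards this line decreases the maximum. Conversely, suppose that $t=\sum\rho_bw_b$ is a convex combination over $I(w,t)$, and let $R=\max_a|w_a-t|$. Then for every $t'$
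$$\max_a|w_a-t'|^2\ge\sum\rho_b|w_b-t'|^2=R^2+|t-t'|^2,$$
so $t$ is the only minimum point. Finally, $|m(w)|\le\|w\|$, and as $w'\to w$ every limit point of $m(w')$ is a minimum point for $w$. Hence $m$ is continuous.
\end{proof}

We call $m(w)$ the {\bf center} of $w$.

\subsection{The two pairs-of-pants}
In $(\C^*)^A/\C^*$ the equation $g(w)=0$ defines the complex pair-of-pants, and $m(w)=0$ defines the phase tropical one (cf.\ Proposition~\ref{prop:equation}). In $\C^A$ the two zero sets are visibly homeomorphic: translate each configuration by $-m(w)$, and go back by translating by $-g(w)$. This does not preserve the conditions $w_a\ne0$. But to move the center it is enough to move the contact points, and the next lemma keeps these away from the origin.

\begin{lemma}\label{lemma:large}
Suppose that $(1-s)g(w)+s\,m(w)=0$ for some $s\in[0,1]$. Then $|w_b|\ge\|w\|/(2k)$ for every $b\in I(w,m(w))$.
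\end{lemma}

\begin{proof}
Write $g=g(w)$, $m=m(w)$ and $R=\max_a|w_a-m|$. Rotate the plane so that $g-m$ is real and non-negative. It is then the average of the $k$ numbers $\re(w_a-m)$. All of them are at most $R$, and by \eqref{eq:center} one of them is at most $0$. Hence
$$|m|=(1-s)|g-m|\le(1-1/k)R.$$
It follows that $|w_b|\ge R/k$ for $b\in I(w,m)$, and that $\|w\|\le2R$.
\end{proof}

\section{Hypersurfaces in $(\C^*)^n$}\label{sec:H}

\subsection{Phase tropical hypersurfaces}
We recall the setting of \cite{KZ}. Let $\TT^n=(\R/2\pi\Z)^n$, and identify $(\C^*)^n$ with $\R^n\times\TT^n$ by $z=e^{x+i\theta}$, so that $\Arg z=\theta$. The pairing $\pair{\cdot}{\cdot}$ on $\C^n$ is the standard bilinear one.

Let $A\subset\Z^n$ be a set of $k$ points whose convex hull $Q$ has dimension $n$, and let $f=\sum_{a\in A}c_az^a$ with all $c_a\ne0$. For $B\subseteq A$ put $f_B=\sum_{b\in B}c_bz^b$. The {\bf coamoeba} $\cc_{f_B}\subseteq\TT^n$ is the closure of $\Arg(H_{f_B})$. The polynomial $f$ is {\bf non-degenerate} if $0$ is a regular value of $f_{A\cap Q'}$ on $(\C^*)^n$ for every face $Q'$ of $Q$, including $Q$ itself.

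For $\eta:A\to\R$, the compact faces of the polyhedron
$$\bar Q_\eta=\Conv\{(a,h)\ :\ a\in A,\ h\ge\eta(a)\}$$
project to a subdivision of $Q$. We assume that all its cells are simplices, that is, $\eta$ induces a {\bf coherent triangulation}. From now on a {\bf simplex} means the vertex set $B\subseteq A$ of one of these cells. The {\bf tropical hypersurface} is the corner locus of
$$F_\eta(x)=\max_{a\in A}\bigl(\pair ax-\eta(a)\bigr).$$
For a simplex $B$ let $\hh_{\eta,B}$ be the relative interior of the set of $x$ at which every $b\in B$ attains this maximum.

\begin{definition}
The {\bf phase tropical hypersurface} is the union
$$\ptrop=\bigcup_B\hh_{\eta,B}\times\cc_{f_B}\subset(\C^*)^n$$
over all simplices $B$ with $|B|\ge2$.
\end{definition}

Increasing $\eta$ at the points of $A$ which are not vertices of the triangulation changes none of these objects. So we may assume that for each $x$ the set $B(x)$ of all $a$ attaining the maximum is a simplex. Then $x\in\hh_{\eta,B}$ if and only if $B=B(x)$.

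Let $\mu(z)=\sum_a|z^a|\,a/\sum_a|z^a|$ be the moment map. The map $(\mu,\Arg)$ identifies $(\C^*)^n$ with the interior of $Q\times\TT^n$. The {\bf compactified} hypersurfaces $\bar H_f$ and $\cptrop$ are the closures of $H_f$ and $\ptrop$ in $Q\times\TT^n$.

\begin{theorem}\label{thm:main}
Let $f$ be non-degenerate and let $\eta$ induce a coherent triangulation. Then there is an isotopy $h_s$, $s\in[0,1]$, of $Q\times\TT^n$ which starts at the identity, preserves $(\C^*)^n$, and satisfies $h_1(H_f)=\ptrop$. In particular, $h_1$ restricts to homeomorphisms
$$\psi:H_f\to\ptrop,\qquad\bar\psi:\bar H_f\to\cptrop$$
which commute with the inclusions.
\end{theorem}

\begin{remark}
As in \cite{KZ}, the compactifications are defined for $\dim Q=n$. If $\dim Q=d<n$, a monomial change of coordinates splits off a factor $(\C^*)^{n-d}$ from both $H_f$ and $\ptrop$, and the theorem in dimension $d$ gives $\psi$.
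\end{remark}

\subsection{Flows on the compactified torus}
We first place $Q\times\TT^n$ inside the smooth manifold $E=\R^A\times\TT^n$, with coordinates $(r,\theta)$. Embed $(\C^*)^n$ in $E$ by $r_a=|z^a|/\sum_b|z^b|$ and $\theta=\Arg z$, and let $X$ be its closure. Let $Y\subset\PP(\C^A)$ be the projective toric variety, the closure of the set of points $[z^a]_{a\in A}$. We use two standard facts.
\begin{enumerate}
\item[(T1)] Put $\mu(r)=\sum_ar_aa$. Then $(r,\theta)\mapsto(\mu(r),\theta)$ is a homeomorphism from $X$ onto $Q\times\TT^n$ (\cite[Section 4.2]{Fulton}, \cite[Section 8]{Sottile}).
\item[(T2)] For each point of $Y$ there are a face $Q'$ of $Q$ and $z\in(\C^*)^n$ such that the point has coordinates $z^a$ for $a\in Q'$ and $0$ for $a\notin Q'$ (\cite[Chapter 5, Section 1]{GKZ}).
\end{enumerate}
We identify $X$ with $Q\times\TT^n$ by (T1). Two subsets of $X$ will be called {\bf isotopic} if one is carried onto the other by an isotopy of $X$ which starts at the identity and preserves $(\C^*)^n$.

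The functions $y_a=r_ae^{i\pair a\theta}$ are smooth on $E$, have no common zero on $X$, and equal $z^a/\sum_b|z^b|$ on $(\C^*)^n$. As $X$ is compact, $[y_a]_{a\in A}$ maps $X$ onto $Y$.

For $\xi\in\C^n$ let $\partial_\xi$ be the smooth vector field on $E$ given by
$$\dot r_a=\pair{a-\mu(r)}{\re\xi}\,r_a,\qquad\dot\theta=\im\xi.$$
It is $\R$-linear in $\xi$, and
\begin{equation}\label{eq:derivative}
\partial_\xi y_a=\bigl(\pair a\xi-\pair{\mu(r)}{\re\xi}\bigr)\,y_a.
\end{equation}
On $(\C^*)^n$ it is the constant field $\dot x+i\dot\theta=\xi$. Uniqueness of solutions and their continuous dependence on initial values therefore give the following.
\begin{enumerate}
\item[($*$)] Let $p:[0,1]\to E$ solve $\dot p=\partial_{\xi(s)}(p)$, with $\xi(s)$ continuous. If $p$ meets $(\C^*)^n$, it lies in $(\C^*)^n$. If $p$ meets $X$, it lies in $X$.
\end{enumerate}

Our isotopies come from the familiar argument of Ehresmann \cite{Ehresmann} and Moser \cite{Moser}. Given smooth vector fields $V_1,\dots,V_N$ on a manifold $M$, call a path $p:[0,1]\to M$ {\bf admissible} if $\dot p=\sum u_j(s)V_j(p)$ for some smooth real functions $u_j$.

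\begin{lemma}\label{lemma:isotopy}
Let $K\subset M$ be compact, let $G_s:M\to\C$, $s\in[0,1]$, be a smooth family of functions, and put $Z_s=K\cap G_s^{-1}(0)$. Suppose that
\begin{enumerate}
\item every admissible path which meets $K$ lies in $K$;
\item for all $s$ and all $p\in Z_s$ the numbers $V_jG_s(p)$ span $\C$ over $\R$.
\end{enumerate}
Then there is an isotopy $h_s$ of $K$, starting at the identity and with admissible trajectories, such that $h_s(Z_0)=Z_s$.
\end{lemma}

\begin{proof}
The numbers $V_jG_s$ span $\C$ on an open neighborhood $O\subset[0,1]\times M$ of the compact set $Z=\{(s,p):p\in Z_s\}$. On $O$ the linear equation
$$\frac{\partial G_s}{\partial s}+\sum_ju_j\,V_jG_s=0$$
has a smooth real solution $u(s,p)$, for instance the one of least norm. Multiply $u$ by a smooth function which has compact support in $O$ and equals $1$ near $Z$. Let $h_s$ be the flow of the time-dependent field $\sum u_jV_j$. By (1) we have $h_s(K)=K$. For $p\in K$ the set of $s$ with $G_s(h_s(p))=0$ is closed. It is also open, since near $Z$ the function $G$ is constant along trajectories. So it is empty or all of $[0,1]$.
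\end{proof}

As a first application we recover the well-known fact that the coefficients do not matter. Call a function $G=\sum_ad_ay_a$, $d\in\C^A$, {\bf regular} if at each of its zeros in $X$ we have $\partial_\xi G\ne0$ for some $\xi$.

\begin{proposition}\label{prop:coefficients}
If $f$ is non-degenerate, then $\sum c_ay_a$ is regular. The zero sets in $X$ of any two regular functions are isotopic.
\end{proposition}

\begin{proof}
By \eqref{eq:derivative}, at a zero of $G$ we have $\partial_\xi G=\pair{\sum_ad_ay_a\,a}{\xi}$, which is $\C$-linear in $\xi$. Thus $G$ fails to be regular exactly when the equations
$$\sum_ad_ay_a=0,\qquad\sum_ad_ay_a\,a=0$$
have a solution $[y]\in Y$. For $d=c$, by (T2), a solution would give a zero of some $f_{A\cap Q'}$ at which all $z_j\,\partial f_{A\cap Q'}/\partial z_j$ vanish. This proves the first claim.

Since $Y$ is projective, the vectors $d$ for which there is a solution form a Zariski closed subset of $\C^A$. So any two regular functions are joined by a smooth path $G_s$ of regular functions. Apply Lemma~\ref{lemma:isotopy} to $X\subset E$ and the fields $\partial_\xi$, with $\xi$ running through a real basis of $\C^n$. Condition (2) holds by $\C$-linearity. Condition (1) and the preservation of $(\C^*)^n$ follow from ($*$).
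\end{proof}

\subsection{The phase tropical hypersurface as a zero set}
For $\tau>0$ define a smooth map $w:E\to\C^A$ by
$$w_a=\frac{c_a}{|c_a|}\,e^{-\tau\eta(a)}\,y_a.$$
It does not vanish on $X$. At the point $(\tau x,\theta)\in(\C^*)^n$ we have
\begin{equation}\label{eq:w}
\frac{w_a}{\|w\|}=\frac{c_a}{|c_a|}\,e^{i\pair a\theta}\,e^{-\tau D_a(x)},\qquad D_a(x):=F_\eta(x)-\pair ax+\eta(a)\ge0.
\end{equation}
The next proposition combines Lemma~\ref{lemma:disc} with the known description of the coamoeba of a simplex (cf.\ \cite[Section 2.4]{KZ}). The condition that the largest terms have $0$ in their convex hull comes from Viro's tropical addition of complex numbers \cite{Viro,Hyper}.

\begin{proposition}\label{prop:equation}
A point $(x,\theta)$ lies in $\ptrop$ if and only if $m(w(\tau x,\theta))=0$.
\end{proposition}

\begin{proof}
Let $B=B(x)$. By \eqref{eq:w} this is the contact set $I(w(\tau x,\theta),0)$. So by \eqref{eq:center} we have to show that
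$$\cc_{f_B}=\bigl\{\theta\ :\ 0\in\Conv\{c_be^{i\pair b\theta}:b\in B\}\bigr\}.$$
The right side is closed and contains $\Arg(H_{f_B})$. Conversely, let $\sum_B\rho_bc_be^{i\pair b\theta}=0$ with all $\rho_b\ge0$ and some $\rho_{b_0}>0$. Increase the other $\rho_b$ slightly, and change the term with index $b_0$ so that the sum stays zero. We get non-zero numbers $\zeta_b$ with sum zero, whose arguments are arbitrarily close to those of $c_be^{i\pair b\theta}$. Since $B$ is affinely independent, every real function on $B$ extends to an affine function on $\R^n$, and the extension can be chosen linearly. Applying this to $\log|\zeta_b/c_b|$ and to the changes of the arguments, we find $z$ with $\Arg z$ close to $\theta$ and $(c_bz^b)_{b\in B}$ proportional to $(\zeta_b)_{b\in B}$. Then $f_B(z)=0$, and so $\theta\in\cc_{f_B}$.
\end{proof}

For large $\tau$, at any given point all monomials outside a single simplex are small. This is the estimate which underlies patchworking \cite{Patch,PP}.

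\begin{lemma}\label{lemma:small}
Let $\delta>0$. If $\tau$ is large enough, then for every point of $X$ there is an $n$-dimensional simplex $B$ such that $|w_a|\le\delta\|w\|$ at this point for all $a\notin B$.
\end{lemma}

\begin{proof}
Let $S\subseteq A$ be non-empty and not a simplex. The points $(a,\eta(a))$, $a\in S$, do not lie in a common compact face of $\bar Q_\eta$. Hence their barycenter lies at some height $\gamma_S>0$ above the union of the compact faces. Since $F_\eta(x)$ is the maximum of $\pair\alpha x-h$ over $(\alpha,h)\in\bar Q_\eta$, the average of $D_a(x)$ over $a\in S$ is at least $\gamma_S$ for every $x$. By \eqref{eq:w},
$$\min_{a\in S}|w_a|\le e^{-\tau\gamma_S}\|w\|$$
on $(\C^*)^n$, and by continuity on $X$. Take $\tau$ so large that $e^{-\tau\gamma_S}\le\delta$ for all such $S$. Then at each point of $X$ the set $\{a:|w_a|>\delta\|w\|\}$ is not one of the sets $S$, so it is contained in an $n$-dimensional simplex.
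\end{proof}

For an $n$-dimensional simplex $B$ let $\lambda^B_b:\R^n\to\R$, $b\in B$, be its barycentric coordinates. We now fix $\delta>0$ such that
\begin{equation}\label{eq:delta}
2kC\delta<1,\qquad\text{where }\ C=\max_B\sum_{a\in A}\sum_{b\in B}|\lambda^B_b(a)|\ge1,
\end{equation}
and we fix $\tau$ as in Lemma~\ref{lemma:small}.

\subsection{From the centroid to the center}
The main step of the proof is the following.

\begin{proposition}\label{prop:main}
The function $g(w)$ is regular, and the subsets $\{g(w)=0\}$ and $\{m(w)=0\}$ of $X$ are isotopic.
\end{proposition}

We work on $E\times\C$, with points $q=(p,t)$, and write $I(q)=I(w(p),t)$. Put
$$\Gamma=\{(p,t)\ :\ p\in X,\ t=m(w(p))\},\qquad G_s=(1-s)\,g(w)+s\,t.$$
The functions $G_s$ are smooth. By Lemma~\ref{lemma:disc} the graph $\Gamma$ is compact and projects homeomorphically onto $X$. We will move along $\Gamma$ by applying a common similarity of the plane to $t$ and to the contact points.

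\begin{definition}
A smooth vector field $V$ on $E\times\C$ is {\bf rigid} if there are smooth maps $\xi:E\times\C\to\C^n$ and $\beta:E\times\C\to\C$ with the following property. At every point $q$ the $E$-component of $V$ is $\partial_{\xi(q)}$, and on some neighborhood of $q$
\begin{equation}\label{eq:rigid}
V(w_b-t)=\beta\cdot(w_b-t)\quad\text{for all }b\in I(q).
\end{equation}
\end{definition}

\begin{lemma}\label{lemma:graph}
If $V_1,\dots,V_N$ are rigid, then every admissible path which meets $\Gamma$ lies in $\Gamma$.
\end{lemma}

\begin{proof}
By ($*$) such a path $q(s)$ lies in $X\times\C$. The set of $s$ with $q(s)\in\Gamma$ is closed, and we show that it is open. Let $q(s_0)\in\Gamma$ and $I=I(q(s_0))$. By \eqref{eq:rigid}, for $s$ near $s_0$ the numbers $w_b-t$, $b\in I$, satisfy one and the same scalar linear differential equation. So they differ from their values at $s_0$ by a common non-zero factor. In particular, they still have equal moduli and still have $0$ in their convex hull. Since $I(q(s))\subseteq I$ for $s$ near $s_0$, we get $I(q(s))=I$, and then $q(s)\in\Gamma$ by \eqref{eq:center}.
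\end{proof}

\begin{lemma}\label{lemma:transverse}
Let $s\in[0,1]$ and let $q_0\in\Gamma$ be a zero of $G_s$. Then there are two rigid fields $V,V'$ such that $VG_s(q_0)$ and $V'G_s(q_0)$ span $\C$ over $\R$.
\end{lemma}

\begin{proof}
Let $I=I(q_0)$. By Lemmas~\ref{lemma:large} and~\ref{lemma:small} there is an $n$-dimensional simplex $B$ such that at $q_0$
\begin{equation}\label{eq:sizes}
|w_b|\ge\frac{\|w\|}{2k}\ \text{ for }b\in I,\qquad|w_a|\le\delta\|w\|\ \text{ for }a\notin B.
\end{equation}
As $2k\delta<1$, we have $I\subseteq B$. Let $U$ be an open neighborhood of $q_0$ in $E\times\C$ on which $I(q)\subseteq I$ and $w_b\ne0$ for all $b\in I$.

Fix $v\in\C$, and consider the affine function
$$\ell=\sum_{b\in I}\frac v{w_b}\,\lambda^B_b\ :\ \R^n\to\C,$$
which depends smoothly on the point of $U$. Write $\ell(a)=\pair a\xi+\ell(0)$ and put $\beta=-\ell(0)-\pair{\mu(r)}{\re\xi}$. Let $V$ be the field on $U$ whose $E$-component is $\partial_\xi$ and whose $\C$-component is $v+\beta t$. By \eqref{eq:derivative},
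$$Vw_a=\ell(a)\,w_a+\beta w_a,\qquad Vt=v+\beta t.$$
Now $\ell(b)w_b$ equals $v$ for $b\in I$, and $0$ for $b\in B\setminus I$. Hence $V(w_b-t)=\beta\cdot(w_b-t)$ on $U$ for all $b\in I$. Multiplying $V$, $\xi$ and $\beta$ by a real smooth function which is supported in $U$ and equals $1$ at $q_0$, we obtain a rigid field.

At $q_0$ the term $\beta G_s$ in $VG_s$ vanishes, and what remains is
$$VG_s(q_0)=v\Bigl(s+\frac{1-s}k\bigl(|I|+\varepsilon\bigr)\Bigr),\qquad\varepsilon=\sum_{a\notin B}\sum_{b\in I}\lambda^B_b(a)\,\frac{w_a}{w_b}.$$
By \eqref{eq:sizes} and \eqref{eq:delta} we have $|\varepsilon|\le2kC\delta<1$. So the coefficient of $v$ has positive real part, and $v=1$ and $v=i$ give the two fields.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The function $G_0=g(w)$ does not depend on $t$, so Lemma~\ref{lemma:transverse} with $s=0$ shows that it is regular.

The zeros $(s,q)$ of $G$ in $[0,1]\times\Gamma$ form a compact set, and spanning $\C$ is an open condition. So finitely many of the fields from Lemma~\ref{lemma:transverse} satisfy condition (2) of Lemma~\ref{lemma:isotopy} for $K=\Gamma$. Condition (1) is Lemma~\ref{lemma:graph}. We obtain an isotopy of $\Gamma\approx X$ which carries $\{g(w)=0\}$ onto $\{t=0\}=\{m(w)=0\}$. It preserves $(\C^*)^n$ by ($*$).
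\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Propositions~\ref{prop:coefficients} and~\ref{prop:main} the three subsets
$$\Bigl\{\sum c_ay_a=0\Bigr\},\qquad\{g(w)=0\},\qquad\{m(w)=0\}$$
of $X$ are isotopic, and hence so are their intersections with $(\C^*)^n$. The first intersection is $H_f$. By Proposition~\ref{prop:equation} the map $(x,\theta)\mapsto(x/\tau,\theta)$ carries the last one onto $\ptrop$.

For $\sigma>0$ the dilation $(x,\theta)\mapsto(\sigma x,\theta)$ extends to $X$ by the formula $r_a\mapsto r_a^\sigma/\sum_br_b^\sigma$. The extension is jointly continuous in $\sigma$ and the point, and its inverse is the extension for $1/\sigma$. Letting $\sigma$ run from $1$ to $1/\tau$, we conclude that $H_f$ and $\ptrop$ are isotopic. A homeomorphism of $X$ which takes $H_f$ onto $\ptrop$ also takes the closure $\bar H_f$ onto the closure $\cptrop$. \qed

\end{document}
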